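\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\n}{\mathbf n}
\newcommand{\de}{\delta_D}
\newcommand{\um}{\underline u}
\newcommand{\tr}{\operatorname{tr}}

\title{Large solutions for kinetic Fokker--Planck and Kolmogorov operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the nondecreasing absorption terms for which the kinetic Fokker--Planck equation in a bounded $C^1$ domain has a solution that blows up on the outflow boundary. The criterion is an iterated integral test which lies strictly between the Osgood and the Keller--Osserman conditions, and it extends to hypoelliptic Kolmogorov operators of any step. When $f(t)/t$ is nondecreasing, the classical Keller--Osserman condition turns out to be the criterion for uniqueness of the kinetic large solution. We also obtain the rates of blow-up.
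\end{abstract}
\maketitle

\section{Introduction}

Let $D\subset\R^d$, $d\ge1$, be a bounded $C^1$ domain with outer unit normal $\n$, and let $f:[0,\infty)\to[0,\infty)$ be nondecreasing. We ask for which $f$ one can solve
\begin{equation}\label{eq:kin}
\begin{array}{rcll}
\frac12\Delta_vu+v\cdot\nabla_xu&=&f(u)&\quad\text{in }D\times\R^d,\\
u&=&\infty&\quad\text{on }\{(x,v):x\in\partial D,\ v\cdot\n(x)>0\}.
\end{array}
\end{equation}
The operator generates the motion of a particle with Brownian velocity. The particle leaves $D$ only through the outflow part of the boundary, so this is where the boundary condition is imposed. As in the elliptic theory, we call a solution of \eqref{eq:kin} a large solution.

We study \eqref{eq:kin} as a special case of
\begin{equation}\label{eq:prob}
\begin{array}{rcll}
Lu:=\frac12\tr(\sigma\sigma^T\nabla^2u)+\langle Az,\nabla u\rangle&=&f(u)&\quad\text{in }Q=\Pi^{-1}(D),\\
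u&=&\infty&\quad\text{on }\Sigma.
\end{array}
\end{equation}
Here $L$ is a hypoelliptic Kolmogorov operator on $\R^N$, see \cite{LP}, the linear map $\Pi:\R^N\to\R^d$ is onto, and
\[
\Sigma=\{z\in\partial Q:\langle\Pi Az,\n(\Pi z)\rangle>0\}.
\]
We assume $\Pi\sigma=0$, so that the noise does not act directly on the confined variable $\Pi z$. It reaches this variable after
\[
k=\min\{j:\Pi A^j\sigma\ne0\}\ge1
\]
integrations. For \eqref{eq:kin} we have $z=(x,v)$, $\Pi z=x$ and $k=1$, and this remains so if friction and a linear force are added. The $k$ times integrated Brownian motion gives an example for every $k$.

For $\Delta u=f(u)$ the question was answered by Keller \cite{Kel} and Osserman \cite{Oss}: a large solution exists if and only if $\int^\infty F^{-1/2}<\infty$, where $F$ is the primitive of $f$. Conditions of this type have since been found for non-monotone absorption \cite{DDGR}, on the Heisenberg group \cite{MMMR}, and for non-local operators \cite{Aba,CVW}. Uniqueness is studied in \cite{MV,LMV,Kim}. The same integral decides whether a super-Brownian motion has compact range \cite{Sheu,HK}, see also \cite{ZZ}.

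The closest results for degenerate diffusions come from backward stochastic equations with infinite terminal value at an exit time \cite{Pop,KP,SPS}. They give sufficient conditions, for absorption of at least power growth and for a smooth domain that is bounded in all variables. To our knowledge no criterion was known for \eqref{eq:kin}. There are two natural guesses. Since there is no diffusion across the boundary, one may expect Osgood's condition $\int^\infty 1/f<\infty$, which is the criterion for a transport equation. Since the velocities are unbounded and diffusive, one may expect the Keller--Osserman condition. Neither guess is correct.

We turn to our results. Put
\[
F(t)=\int_0^tf(s)\,ds,\qquad\Theta(t)=\int_t^\infty\frac{ds}{f(s)}.
\]
The central result, Theorem \ref{t:exist}, says that \eqref{eq:prob} has a solution if and only if
\begin{equation}\label{KOk}\tag{KO$_k$}
\int_1^\infty\frac{\Theta(t)^k}{\sqrt{F(t)}}\,dt<\infty .
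\end{equation}
No convexity, doubling or regular variation of $f$ is assumed. The classical Keller--Osserman condition is (KO$_0$). For $f(t)=t\log^q(e+t)$, condition \eqref{KOk} reads $q>(2k+2)/(2k+1)$. Thus the threshold for \eqref{eq:kin} is $q=4/3$, while the Osgood and Keller--Osserman thresholds are $q=1$ and $q=2$. Theorem \ref{t:rates} bounds the minimal large solution in terms of the tail of the integral in \eqref{KOk}.

The classical condition keeps a role. Suppose that $f(t)/t$ is nondecreasing. Then the large solution is unique under (KO$_0$), by Theorem \ref{t:unique}. If \eqref{KOk} holds and (KO$_0$) fails, there are infinitely many large solutions and none is maximal, by Theorem \ref{t:nonunique}. The latter theorem requires $A$ to have a real eigenvalue, which is the case for \eqref{eq:kin}. In this intermediate range even the minimal large solution can blow up on the inflow boundary, which the particle never reaches, see Corollary \ref{c:log}. We do not treat uniqueness without the monotonicity of $f(t)/t$.

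Condition \eqref{KOk} has the following meaning. At height $t$, a solution needs time of order $t/f(t)$ to double along a trajectory. During this time the noise changes the velocity by about $\sqrt{t/f(t)}$, and this change goes on moving the position for the remaining time $\Theta(t)$. The integral adds up these displacements. The proof makes both directions of this argument precise, by a growth lemma in the spirit of Kondrat'ev and Landis \cite{KL} and by a lower bound which is propagated through a chain of half-spaces. The approximation by finite boundary data goes back to \cite{Kel}, and the comparison with translated solutions is adapted from Marcus and V\'eron \cite{MV}.

Section \ref{s:prel} contains the assumptions and the basic facts on the process and on the Dirichlet problem. The two main estimates are proved in Section \ref{s:est}. In Section \ref{s:large} we apply them to existence, uniqueness and boundary behaviour, and we close with an application to superprocesses.

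\subsection*{Notation}
We write $\de(x)$ for the distance from $x$ to $\partial D$, and $B(z,r)$ for an open ball. By $U\Subset O$ we mean that $U$ is open and $\overline U$ is a compact subset of $O$. The letters $c,C$ denote positive constants which may change from line to line, while $C_1$, $c_1$ and $r_1$ stay fixed. We write $g\asymp h$ if $g/h$ is bounded above and below by positive constants.

\section{Preliminaries}\label{s:prel}

\subsection{Assumptions}
Let $A,\sigma\in\R^{N\times N}$. The following two assumptions are always in force.
\begin{itemize}
\item[\textbf{(H)}] The ranges of $\sigma,A\sigma,\dots,A^{N-1}\sigma$ span $\R^N$, and $\Pi\sigma=0$.
\item[\textbf{(F)}] $f$ is locally Lipschitz and nondecreasing on $[0,\infty)$, $f(0)=0$, and $f(t)>0$ for $t>0$.
\end{itemize}
The first part of (H) is Kalman's form of H\"ormander's condition. It makes $k$ finite. Where stated, we also assume:
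\begin{itemize}
\item[\textbf{(S)}] $f(t)/t$ is nondecreasing.
\end{itemize}
This implies $f(a+b)\ge f(a)+f(b)$ and $f(\lambda a)\ge\lambda f(a)$ for $a,b\ge0$ and $\lambda\ge1$.

We fix $\Phi\in C^1(\R^d)$ such that $D=\{\Phi<0\}$, $\partial D=\{\Phi=0\}$, $\nabla\Phi\ne0$ on $\partial D$, and $\Phi=1$ outside a compact set.

\subsection{The process and its exit points}
Let $W$ be a standard Brownian motion in $\R^N$ with its augmented filtration. The diffusion generated by $L$ and started from $z$ is
\begin{equation}\label{eq:Z}
Z^z_s=e^{sA}z+Z^0_s,\qquad Z^0_s=\int_0^se^{(s-r)A}\sigma\,dW_r=\sigma W_s+\int_0^sAe^{(s-r)A}\sigma W_r\,dr.
\end{equation}
We omit $z$ when it is clear. By (H), $Z_s$ is a nondegenerate Gaussian vector for $s>0$. Hence $P_sg(z)=\ex g(Z_s^z)$ is continuous for every bounded Borel function $g$. Let $\tau_O$ be the first exit time of $Z$ from an open set $O$, and let $\tau=\tau_Q$. Since $\Pi\sigma=0$, the process $\phi_s=\Phi(\Pi Z_s)$ has $C^1$ paths, and
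\begin{equation}\label{eq:phi}
\phi_s'=\langle\nabla\Phi(\Pi Z_s),\Pi AZ_s\rangle.
\end{equation}

\begin{lem}\label{l:exit}
For $z\in Q$, almost surely $\tau<\infty$ and $Z_\tau\in\Sigma$. If $Q\ni z\to z_0\in\Sigma$, then $\tau\to0$ almost surely.
\end{lem}

\begin{proof}
The covariance of $\Pi Z_1$ is nondegenerate and does not depend on $z$, and $D$ is bounded. So $\sup_z\p(\Pi Z^z_1\in D)<1$, and $\tau<\infty$ by the Markov property.

Clearly $\phi_\tau=0$ and $\phi'_\tau\ge0$. We exclude $\phi_\tau'=0$ by the argument of Bulinskaya \cite{Bul}. Fix $0<a<b$, and let $\ell_\varepsilon$ be the Lebesgue measure of $\{s\in[a,b]:|\phi_s|\le\varepsilon\}$. The densities of $\Pi Z_s$, $s\in[a,b]$, are uniformly bounded, and $\{|\Phi|\le\varepsilon\}$ has volume $O(\varepsilon)$. Hence $\ex\ell_\varepsilon=O(\varepsilon)$. If $\phi$ and $\phi'$ have a common zero in $[a,b]$, then $\ell_\varepsilon/\varepsilon\to\infty$. By Fatou's lemma this has probability zero.

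For the process started from $z_0\in\Sigma$ we have $\phi_0=0<\phi_0'$, so it is outside $\overline Q$ at all small positive times. The last claim follows since $Z^z_s\to Z^{z_0}_s$.
\end{proof}

\subsection{Solutions and the Dirichlet problem}
Let $O\subset Q$ be open. A \emph{solution} in $O$ is a nonnegative $u\in C(O)$ with $Lu=f(u)$ in the sense of distributions. We call a nonnegative $u\in C(O)$ a \emph{supersolution} if $Lu\in C(O)$ and $Lu\le f(u)$. A \emph{large solution} is a solution in $Q$ such that $u(z)\to\infty$ as $z\to z_0$, for every $z_0\in\Sigma$. By Lemma \ref{l:exit}, a large solution satisfies
\begin{equation}\label{eq:path}
u(Z_s)\to\infty\quad\text{as }s\uparrow\tau,\quad\text{almost surely.}
\end{equation}

\begin{lem}\label{l:mart}
\emph{(i)} If $u,g\in C(O)$ and $Lu=g$, then $u(Z_s)-\int_0^sg(Z_r)\,dr$ is a continuous local martingale on $[0,\tau_O)$.

\emph{(ii)} A nonnegative, locally bounded Borel function $u$ on $O$ is a solution if and only if
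\begin{equation}\label{eq:mild}
u(z)=\ex\Big[u(Z_{s\wedge\tau_U})-\int_0^{s\wedge\tau_U}f(u(Z_r))\,dr\Big],\qquad U\Subset O,\ z\in U,\ s>0.
\end{equation}
In particular, a pointwise limit of locally uniformly bounded solutions is a solution.
\end{lem}

\begin{proof}
(i) Let $\eta_\varepsilon$ be a standard mollifier. Then
\[
L(u*\eta_\varepsilon)(z)=g*\eta_\varepsilon(z)+\int u(z-y)\operatorname{div}_y\big(\eta_\varepsilon(y)Ay\big)\,dy.
\]
The last kernel has mean zero, bounded $L^1$ norm and support in $B(0,\varepsilon)$. So $L(u*\eta_\varepsilon)\to g$ locally uniformly, and we can pass to the limit in It\^o's formula.

(ii) Necessity follows from (i). Assume \eqref{eq:mild}, let $K\subset U\Subset O$ with $K$ compact, and put $\tilde u=u\mathbf 1_{\overline U}$. By \eqref{eq:Z}, $\p(\tau_U\le s)=o(s)$ as $s\to0$, uniformly in $z\in K$. Therefore, uniformly on $K$,
\[
P_s\tilde u(z)-u(z)=\ex\int_0^{s\wedge\tau_U}f(u(Z_r))\,dr+o(s).
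\]
The right-hand side is $O(s)$, so $u$ is continuous. It follows that $(P_s\tilde u-\tilde u)/s\to f(u)$ uniformly on $K$. Let $\varphi$ be a test function supported in $K$. The adjoint of $P_s$ is
\[
P_s^*\varphi(z)=e^{-s\tr A}\,\ex\varphi\big(e^{-sA}(z-Z_s^0)\big),
\]
and Taylor's formula gives $(P_s^*\varphi-\varphi)/s\to L^*\varphi$ uniformly on $\overline U$. Hence $\int uL^*\varphi=\int f(u)\varphi$. The last claim follows from \eqref{eq:mild} by dominated convergence.
\end{proof}

\begin{lem}\label{l:comp}
Let $u$ be a solution and $w$ a supersolution in $O$. Assume that $u-w$ is bounded above and that, for each starting point, $\limsup_{s\uparrow\tau_O}(u-w)(Z_s)\le0$ almost surely. Then $u\le w$.
\end{lem}

\begin{proof}
Suppose $u(z)>w(z)$. Stop $(u-w)(Z_s)$ when it hits $0$ or at $\tau_O$, whichever comes first. Since $f$ is nondecreasing, Lemma \ref{l:mart} shows that this is a bounded submartingale. It starts from a positive value and has terminal value $0$, which is impossible.
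\end{proof}

\begin{lem}\label{l:dir}
Let $\psi:\partial O\to[0,m]$ be Borel, and let $\lambda>0$ be a Lipschitz constant of $f$ on $[0,m]$. There is a solution $u$ in $O$ such that
\[
\ex\big[e^{-\lambda\tau_O}\psi(Z_{\tau_O})\big]\le u(z)\le m,\qquad\lim_{s\uparrow\tau_O}u(Z_s)=\psi(Z_{\tau_O})\quad\text{almost surely.}
\]
\end{lem}

\begin{proof}
The function $g(t)=\lambda t-f(t)$ is nondecreasing on $[0,m]$, with values in $[0,\lambda m]$. So the map
\[
\mathcal Tu(z)=\ex\,\Xi,\qquad\Xi=e^{-\lambda\tau_O}\psi(Z_{\tau_O})+\int_0^{\tau_O}e^{-\lambda r}g(u(Z_r))\,dr,
\]
is monotone on the Borel functions $u:O\to[0,m]$ and preserves this class. The iterates of $0$ increase to a fixed point $u$, which satisfies the stated bounds. Let $M$ be the continuous martingale with terminal value $\Xi$, and put
\[
Y_s=e^{\lambda s}\Big(M_s-\int_0^se^{-\lambda r}g(u(Z_r))\,dr\Big),\qquad s\le\tau_O.
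\]
Then $Y_{\tau_O}=\psi(Z_{\tau_O})$. By the strong Markov property, $Y_\rho=u(Z_\rho)$ almost surely on $\{\rho<\tau_O\}$ for every stopping time $\rho$. Hence $dY_s=f(u(Z_s))\,ds+e^{\lambda s}dM_s$, and \eqref{eq:mild} holds. So $u$ is a solution. Being continuous, it satisfies $u(Z_s)=Y_s$ for all $s<\tau_O$.
\end{proof}

\subsection{Keller--Osserman integrals}
For $i\in\{0,k\}$ let
\[
\Lambda_i(t)=\int_t^\infty\frac{\Theta(s)^i}{\sqrt{F(s)}}\,ds,\qquad t>0,
\]
with $\Theta^0=1$. Thus (KO$_i$) says that $\Lambda_i$ is finite. We will use a discrete version. For a given $t>0$ put
\begin{equation}\label{eq:disc}
t_j=8^jt,\qquad\theta_j=\frac{t_j}{f(t_j)},\qquad\bar\theta_j=\sum_{l\ge j}\theta_l,\qquad\lambda_i(t)=\sum_{j\ge0}\sqrt{\theta_j}\;\bar\theta_j^{\,i}.
\end{equation}

\begin{lem}\label{l:disc}
With constants that depend only on $k$,
\[
\tfrac17\Theta(t)\le\bar\theta_0\le\tfrac87\Theta(t/8),\qquad c\Lambda_i(t)\le\lambda_i(t)\le C\Lambda_i(t/64).
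\]
\end{lem}

\begin{proof}
By monotonicity,
\[
\int_{t_j}^{t_{j+1}}\frac{ds}{f(s)}\le7\theta_j,\qquad\int_{t_{j-1}}^{t_j}\frac{ds}{f(s)}\ge\frac78\theta_j.
\]
Thus $\Theta(t_j)\le7\bar\theta_j$ and $\Theta(t_{j-1})\ge\frac78\bar\theta_j$. Also $F(s)\ge(s-t_j)f(t_j)$ for $s\ge t_j$, and $F(s)\le t_jf(t_j)$ for $s\le t_j$. Consequently,
\[
\int_{t_j}^{t_{j+1}}\frac{\Theta^i}{\sqrt F}\le2\sqrt{7\theta_j}\,(7\bar\theta_j)^i,\qquad\int_{t_{j-2}}^{t_{j-1}}\frac{\Theta^i}{\sqrt F}\ge\frac7{64}\sqrt{\theta_j}\,\Big(\frac78\bar\theta_j\Big)^i.
\]
It remains to sum over $j\ge0$.
\end{proof}

Condition \eqref{KOk} includes the requirement $\Theta<\infty$. If (KO$_0$) holds, then $\sum\sqrt{\theta_j}<\infty$, so $\Theta<\infty$. Since $\Lambda_k\le\Theta^k\Lambda_0$, we see that (KO$_0$) implies \eqref{KOk}.

\section{Growth and propagation estimates}\label{s:est}

The first estimate will be applied both to solutions and to differences of solutions, so we state it for processes. Let $\rho$ be a stopping time with $0<\rho<\infty$ almost surely. We call $(Y,\rho)$ \emph{admissible} if:
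\begin{itemize}
\item $Y_s=Y_0+\int_0^sb_r\,dr+M_s$ for $s<\rho$, where $Y_0$ is deterministic and $M$ is a continuous local martingale on $[0,\rho)$ with $M_0=0$;
\item $b_s\ge f(Y_s)$ whenever $Y_s>0$;
\item $Y$ is bounded above by a constant, and $Y_\rho:=\lim_{s\uparrow\rho}Y_s$ exists in $[-\infty,\infty)$.
\end{itemize}
It is essential that the upper bound for $Y$ does not enter the conclusion below.

\begin{lem}\label{l:growth}
There is $C_1=C_1(A,\sigma,\Pi)$ with the following property. Suppose that $\Theta<\infty$, that $(Y,\rho)$ is admissible, and that $Y_0\ge128a$ for some $a>0$. Then with positive probability $Y_\rho\ge Y_0$, $\rho\le C_1\Theta(a)$, and
\[
\sup_{s\le\rho}|Z_s^0|\le C_1e^{\|A\|\rho}\Lambda_0(a),\qquad\sup_{s\le\rho}|\Pi Z_s^0|\le C_1e^{\|A\|\rho}\Lambda_k(a).
\]
\end{lem}

\begin{proof}
We use \eqref{eq:disc} with $t=Y_0/2$, and put $s_j=16(N+1)\theta_j$. Let $T_0=0$ and let $E_0$ be the whole probability space. Suppose that $T_j$ and $E_j$ have been defined, and that $T_j<\rho$ and $Y_{T_j}=2t_j$ on $E_j$. On $E_j$ put
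\[
\chi_s=\frac{s-T_j+|W_s-W_{T_j}|^2}{s_j},\qquad T_{j+1}=\rho\wedge\inf\{s\ge T_j:Y_s\notin(t_j,16t_j)\text{ or }\chi_s\ge1\},
\]
and put $T_{j+1}=\rho$ off $E_j$. Define
\[
E_{j+1}=E_j\cap\{T_{j+1}<\rho,\ Y_{T_{j+1}}=2t_{j+1}\},\qquad G_j=E_j\cap\{T_{j+1}=\rho,\ Y_\rho\ge2t_j\}.
\]
On $E_j$ and between the times $T_j$ and $T_{j+1}$, the process $V=Y-16t_j\chi$ is bounded, and its drift is at least
\[
f(t_j)-\frac{16t_j(N+1)}{s_j}=0.
\]
So $V$ is a submartingale starting from $2t_j$. If $\p(E_j)>0$, it follows that $E_j\cap\{V_{T_{j+1}}\ge2t_j\}$ has positive probability. On this event $Y_{T_{j+1}}\ge2t_j$ and $\chi_{T_{j+1}}<1$, so it is contained in $E_{j+1}\cup G_j$. As $Y$ is bounded above, $\p(E_j)=0$ for large $j$. Therefore $\p(G_J)>0$ for some $J$.

On $G_J$ we have $Y_\rho\ge Y_0$ and $\rho=T_{J+1}$. Moreover, for $j\le J$,
\[
T_{j+1}-T_j\le s_j,\qquad|W_r-W_{T_j}|\le\sqrt{s_j}\quad\text{for }T_j\le r\le T_{j+1}.
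\]
Thus $\rho-T_j\le C\bar\theta_j$, and $|W_r|\le\sum_{j\le J}\sqrt{s_j}\,\mathbf 1_{\{T_j\le r\}}$ for $r\le\rho$. For $s\le\rho$ this gives
\[
|W_s|\le C\lambda_0(t),\qquad\int_0^s(s-r)^{k-1}|W_r|\,dr\le\sum_{j\le J}\sqrt{s_j}\,(\rho-T_j)^k\le C\lambda_k(t).
\]
By the definition of $k$ we have $\Pi\sigma=0$ and $\|\Pi Ae^{rA}\sigma\|\le Cr^{k-1}e^{\|A\|r}$. The claim now follows from \eqref{eq:Z}, Lemma \ref{l:disc} and $t\ge64a$.
\end{proof}

Under the classical condition, the lemma can be localized in all variables.

\begin{cor}\label{c:local}
Assume \emph{(KO$_0$)}. For $z_0\in\R^N$ and $r>0$ there is a constant $C$ with the following property. Let $Z$ start from $z\in B(z_0,r/2)$, and put $\rho_0=r\wedge\tau_{B(z_0,r)}$. If $(Y,\rho)$ is admissible, $\rho\le\rho_0$, and $Y_\rho=-\infty$ almost surely on $\{\rho<\rho_0\}$, then $Y_0\le C$.
\end{cor}

\begin{proof}
Both $\Theta(a)$ and $\Lambda_0(a)$ tend to $0$ as $a\to\infty$. Choose $a$, independently of $z$, so large that the bounds in Lemma \ref{l:growth} force $\rho<r$ and $\sup_{s\le\rho}|Z_s-z|<r/2$. They then force $\rho<\rho_0$, which is incompatible with $Y_\rho\ge Y_0$. Hence $Y_0<128a$.
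\end{proof}

We come to the estimate in the opposite direction. Let $\xi\in\R^d$ be a unit vector with $(\Pi A^k\sigma)^T\xi\ne0$, and let $h(\xi)=\sup_{x\in D}\langle\xi,x\rangle$. Expanding the exponential, we find $c>0$ and $r_1\in(0,1]$ such that
\begin{equation}\label{eq:var}
|\sigma^Te^{rA^T}\Pi^T\xi|\ge cr^k,\qquad0\le r\le r_1.
\end{equation}
If $\Pi A^k\sigma$ is onto $\R^d$, then these constants, and $c_1$ below, can be chosen independently of $\xi$.

\begin{lem}\label{l:prop}
There is $c_1>0$ with the following property. Let $t>0$ and $J\ge0$, and use the notation \eqref{eq:disc}. Let $u$ be a bounded solution in $Q$ such that, for each starting point, $\lim_{s\uparrow\tau}u(Z_s)\ge t_J$ almost surely. Let $0<s_j\le\theta_j/8$ for $0\le j\le J$, put $S_j=\sum_{l=j}^Js_l$, and assume $S_0\le r_1$. Then $u(z)\ge t/8$ at every $z\in Q$ such that
\[
h(\xi)-\langle\xi,\Pi e^{S_0A}z\rangle\le c_1\sum_{j=0}^J\sqrt{s_j}\,S_j^k.
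\]
\end{lem}

\begin{proof}
Put $S_{J+1}=0$ and
\[
\varsigma_j^2=\int_{S_{j+1}}^{S_j}|\sigma^Te^{rA^T}\Pi^T\xi|^2\,dr.
\]
By \eqref{eq:var}, $\varsigma_j^2\ge c(S_j^{2k+1}-S_{j+1}^{2k+1})\ge cs_jS_j^{2k}$. For $0\le j\le J+1$ consider the half-spaces
\[
H_j=\Big\{z:\langle\xi,\Pi e^{S_jA}z\rangle\ge h(\xi)-\frac12\sum_{l=j}^J\varsigma_l\Big\}.
\]
It suffices to show that $u\ge t_j/8$ on $H_j\cap Q$ for every $j$, since $j=0$ gives the claim. We use downward induction, starting from $H_{J+1}\cap Q=\emptyset$.

Suppose that $u\ge t_j$ on $H_{j+1}\cap Q$, and let $z\in H_j\cap Q$ with $u(z)<t_j$. The variable $\langle\xi,\Pi e^{S_{j+1}A}Z_{s_j}\rangle$ is Gaussian with mean $\langle\xi,\Pi e^{S_jA}z\rangle$ and variance $\varsigma_j^2$. A standard normal variable exceeds $1/2$ with probability greater than $1/4$, so $\p(Z_{s_j}\in H_{j+1})\ge1/4$.

Let $Y_s=u(Z_s)$ for $s<\tau$, continued after $\tau$ by its limit, and let $\rho$ be the first time when $Y\ge t_j$. Then $\rho\le\tau$, and $\rho\le s_j$ on $\{Z_{s_j}\in H_{j+1}\}$. Before time $\rho$ the drift of $Y$ is at most $f(t_j)$. Hence
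\[
u(z)\ge\ex Y_{s_j\wedge\rho}-s_jf(t_j)\ge\frac{t_j}4-\frac{t_j}8=\frac{t_j}8.\qedhere
\]
\end{proof}

\section{Large solutions}\label{s:large}

For $m\in\mathbb N$, let $u_m$ be the solution in $Q$ given by Lemma \ref{l:dir} with $\psi\equiv m$. By Lemma \ref{l:comp}, the sequence $(u_m)_m$ is nondecreasing. Put
\[
\um=\lim_{m\to\infty}u_m\in[0,\infty].
\]

\begin{lem}\label{l:min}
Every large solution is at least $\um$. If $\um$ is locally bounded in $Q$, then it is a large solution.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{l:comp} and \eqref{eq:path}. If $\um$ is locally bounded, it is a solution by Lemma \ref{l:mart}. By Lemmas \ref{l:dir} and \ref{l:exit}, $\um(z)\ge u_m(z)\ge m\,\ex e^{-\lambda\tau}\to m$ as $z\to z_0\in\Sigma$, for every $m$.
\end{proof}

\subsection{Existence of a large solution}
The displacement of the position in the absence of noise is measured by
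\[
\omega(z,r)=\sup_{0\le s\le r}|\Pi e^{sA}z-\Pi z|.
\]
For problem \eqref{eq:kin}, $\omega((x,v),r)=r|v|$.

\begin{thm}\label{t:rates}
Assume \eqref{KOk}. There are constants $a_0,c,C$ such that the following holds for all $a\ge a_0$ and $z\in Q$.
\begin{itemize}
\item[(i)] If $\de(\Pi z)>\omega(z,C\Theta(a))+C\Lambda_k(a)$, then $\um(z)\le128a$.
\item[(ii)] Suppose that $D$ is convex and $\Pi A^k\sigma$ is onto. If $\de(\Pi z)+\omega(z,\Theta(a))<c\Lambda_k(8a)$, then $\um(z)\ge a$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Choose $a_0$ with $C_1\Theta(a_0)\le1$. The pair $(u_m(Z),\tau)$ is admissible. If $u_m(z)\ge128a$, then on the event given by Lemma \ref{l:growth},
\[
\de(\Pi z)\le|\Pi Z_\tau-\Pi z|\le\omega(z,C_1\Theta(a))+C_1e^{\|A\|}\Lambda_k(a).
\]
So, under the hypothesis of (i), $u_m(z)<128a$ for all $m$.

(ii) Increase $a_0$ so that $\Theta(a_0)\le r_1$. Let $\xi$ be the outer normal at a point of $\partial D$ nearest to $\Pi z$. By convexity, $h(\xi)-\langle\xi,\Pi z\rangle=\de(\Pi z)$. We use Lemma \ref{l:prop} with $t=8a$ and $s_j=\theta_j/8$. By Lemma \ref{l:disc} we have $S_0\le\Theta(a)$, and as $J\to\infty$,
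\begin{equation}\label{eq:limit}
\sum_{j=0}^J\sqrt{s_j}\,S_j^k\ \uparrow\ 8^{-k-1/2}\lambda_k(8a)\ge c\Lambda_k(8a).
\end{equation}
Also $h(\xi)-\langle\xi,\Pi e^{S_0A}z\rangle\le\de(\Pi z)+\omega(z,\Theta(a))$. If the constant in (ii) is small enough, the lemma applies to $u_m$ for large $J$ and $m\ge t_J$, and it gives $u_m(z)\ge a$.
\end{proof}

\begin{thm}\label{t:exist}
Problem \eqref{eq:prob} has a solution if and only if \eqref{KOk} holds. In that case $\um$ is the minimal large solution. Otherwise $\um\equiv\infty$ in $Q$.
\end{thm}

\begin{proof}
Assume \eqref{KOk}. Then $\Theta(a)$ and $\Lambda_k(a)$ tend to $0$ as $a\to\infty$, so $\um$ is locally bounded by Theorem \ref{t:rates}(i). By Lemma \ref{l:min} it is the minimal large solution.

Assume that \eqref{KOk} fails. By Lemma \ref{l:min} it suffices to prove that $\um(z)=\infty$ for every $z\in Q$. Fix $z$, fix $\xi$ as in \eqref{eq:var}, and let $t=8a$ with $a$ large. The quantity $h(\xi)-\langle\xi,\Pi e^{S_0A}z\rangle$ is bounded for $S_0\le r_1$. Hence Lemma \ref{l:prop} gives $\um(z)\ge a$, provided that the $s_j$ can be chosen so that $\sum_{j\le J}\sqrt{s_j}\,S_j^k\to\infty$ as $J\to\infty$.

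If $\Theta<\infty$, take $s_j=\theta_j/8$. Then $S_0\le\Theta(a)\le r_1$, and the sums tend to infinity by \eqref{eq:limit}.

If $\Theta\equiv\infty$, then $\sum_j(\theta_j\wedge1)=\infty$ by Lemma \ref{l:disc}. Take $s_j=\varepsilon_J(\theta_j\wedge1)$, where $\varepsilon_J$ is determined by $S_0=r_1$. Then $\varepsilon_J\to0$, so $s_j\le\theta_j/8$ for large $J$. Since $s_j\le\varepsilon_J$,
\[
\sum_{j=0}^J\sqrt{s_j}\,S_j^k\ge\varepsilon_J^{-1/2}\sum_{j=0}^Js_jS_j^k\ge\varepsilon_J^{-1/2}\,\frac{r_1^{k+1}}{k+1}\to\infty.
\]
In both cases $a$ can be arbitrarily large, so $\um(z)=\infty$.
\end{proof}

\begin{rem}
For $k=1$ the threshold $t\log^{4/3}t$ might suggest the simpler test $\int^\infty t^{-1/4}f(t)^{-3/4}dt<\infty$. That test is not the criterion. For $f(t)\sim t(\log t)^{4/3}(\log\log t)^b$ it requires $b>4/3$, whereas (KO$_1$) holds exactly when $b>2/3$.
\end{rem}

\subsection{Uniqueness and non-uniqueness}

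\begin{thm}\label{t:unique}
Assume \emph{(S)} and \emph{(KO$_0$)}. Then every solution $u$ in $Q$ satisfies $u\le\um$. In particular, $\um$ is the only large solution.
\end{thm}

\begin{proof}
We first show that $u-\um$ is bounded above near each $z_0\in\partial Q$. Choose $y\in\R^N$ with $\Pi y=\n(\Pi z_0)$. There are $r,c>0$ such that
\[
\langle\nabla\Phi(\Pi\zeta),\Pi e^{sA}y\rangle\ge c\qquad\text{for }|\zeta-z_0|\le2r,\ 0\le s\le r.
\]
Let $\eta>0$ be so small that $\eta|e^{sA}y|\le r$ for $s\le r$. If $\zeta\in\overline Q$, $|\zeta-z_0|\le r$ and $s\le r$, then $\Phi(\Pi(\zeta-\eta e^{sA}y))\le-c\eta$. So these shifted points lie in a compact subset of $Q$, on which $u$ is bounded.

Let $z\in Q\cap B(z_0,r/2)$, let $\rho_0$ be as in Corollary \ref{c:local}, and put
\[
\rho=\tau\wedge\rho_0,\qquad Y_s=u(Z_s^{z-\eta y})-\um(Z_s^z).
\]
Both stopping times refer to $Z^z$. Since $Z_s^{z-\eta y}=Z_s^z-\eta e^{sA}y$, the process $Y$ is bounded above on $[0,\rho)$. Its drift is $f(u(Z_s^{z-\eta y}))-f(\um(Z_s^z))$, which by (S) is at least $f(Y_s)$ when $Y_s>0$. By \eqref{eq:path}, $Y_\rho=-\infty$ on $\{\rho=\tau\}$. Corollary \ref{c:local} gives $u(z-\eta y)-\um(z)\le C$, with $C$ independent of $z$ and $\eta$. Letting $\eta\to0$ proves the claim. By compactness, $u-\um$ is bounded above on every bounded subset of $Q$.

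Now suppose that $u(z)>(1+\varepsilon)\um(z)$ for some $z\in Q$ and $\varepsilon>0$. For $R>|z|$ put
\[
\rho=\tau\wedge\tau_{B(0,R)},\qquad Y_s=u(Z_s)-(1+\varepsilon)\um(Z_s).
\]
By the first part and \eqref{eq:path}, $Y$ is bounded above, and $Y_\rho=-\infty$ on $\{\rho=\tau\}$. When $Y_s>0$, (S) gives, at the point $Z_s$,
\[
f(u)-(1+\varepsilon)f(\um)\ge f(u)-f((1+\varepsilon)\um)\ge f(Y_s).
\]
So $(Y,\rho)$ is admissible. Apply Lemma \ref{l:growth} with $a=Y_0/128$. On the resulting event, $\sup_{s\le\rho}|Z_s|$ is bounded by a constant that does not depend on $R$. If $R$ exceeds this constant, then $\rho=\tau$ on that event, which contradicts $Y_\rho\ge Y_0$. Hence $u\le(1+\varepsilon)\um$ for every $\varepsilon>0$.
\end{proof}

\begin{thm}\label{t:nonunique}
Assume \emph{(S)} and \eqref{KOk}, and suppose that $A$ has a real eigenvalue. If \emph{(KO$_0$)} fails, then for every $b>0$ there is a large solution $u\ge b$. In particular, there are infinitely many large solutions and none is maximal.
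\end{thm}

\begin{proof}
Let $A^Tp=\beta p$ with $\beta\in\R$ and $p\ne0$. Then $\alpha=\frac12|\sigma^Tp|^2>0$, since otherwise $p$ would be orthogonal to the range of every $A^j\sigma$. Let $g$ be the even solution of
\[
\alpha g''(y)+\beta yg'(y)=f(g(y)),\qquad g(0)=b,\quad g'(0)=0.
\]
With $E(y)=e^{\beta y^2/(2\alpha)}$ the equation reads $\alpha(Eg')'=Ef(g)$. So $g'>0$ for $y>0$, and
\[
\big((Eg')^2\big)'=\frac2\alpha E^2\,(F(g))'.
\]
On a bounded interval of existence this gives $|g'|\le C\sqrt{F(g)}$. As (KO$_0$) fails, $g$ exists on all of $\R$. Thus $G(z)=g(\langle p,z\rangle)\ge b$ solves $LG=f(G)$ in $\R^N$.

By (S), $w=\um+G$ is a supersolution in $Q$. Exhaust $Q$ by open sets $O_1\Subset O_2\Subset\cdots\Subset Q$, and let $w_i$ be the solution in $O_i$ with boundary data $w$. By Lemma \ref{l:comp}, in $O_i$ we have
\[
\um\vee G\le w_{i+1}\le w_i\le w.
\]
The limit of $(w_i)_i$ is a solution by Lemma \ref{l:mart}, and it dominates both $\um$ and $b$.
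\end{proof}

\subsection{Boundary behaviour and examples}
Under the classical condition, the behaviour away from the grazing set is that of a transport equation. Note that $\Theta(0+)=\infty$, because $f$ is Lipschitz near $0$. So $\Theta^{-1}$ is defined on $(0,\infty)$.

\begin{thm}\label{t:bdry}
Assume \emph{(S)} and \emph{(KO$_0$)}. Let $z_0\in\partial Q$ and $\nu=\langle\Pi Az_0,\n(\Pi z_0)\rangle$. If $\nu<0$, then $\um$ is bounded near $z_0$. If $\nu>0$, then for each $\varepsilon\in(0,1)$ there is $C$ such that, for $z\in Q$ near $z_0$ and $T=\de(\Pi z)/\nu$,
\[
\Theta^{-1}((1+\varepsilon)T)-C\le\um(z)\le\Theta^{-1}((1-\varepsilon)T)+C.
\]
\end{thm}

\begin{proof}
Normalize $\Phi$ so that $|\nabla\Phi(\Pi z_0)|=1$. Let $z\in Q\cap B(z_0,r/2)$, and let $\rho_0$ be as in Corollary \ref{c:local}. By \eqref{eq:phi}, uniformly as $r\to0$,
\[
\phi_0=-(1+o(1))\de(\Pi z),\qquad\phi_s'=\nu+o(1)\quad\text{for }s\le\rho_0.
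\]
If $\nu<0$ and $r$ is small, then $\tau>\rho_0$. Corollary \ref{c:local}, applied to $(u_m(Z),\rho_0)$, bounds $u_m(z)$ uniformly in $m$ and $z$.

If $\nu>0$ and $r$ is small, then $\tau>\rho_0\wedge(1-\varepsilon)T$ and $\tau\wedge\rho_0<(1+\varepsilon/2)T$. For every $\kappa>0$, the function $s\mapsto\Theta^{-1}(\kappa-s)$ solves $y'=f(y)$ and blows up at time $\kappa$. By (S), both of the pairs
\begin{align*}
Y_s&=u_m(Z_s)-\Theta^{-1}((1-\varepsilon)T-s),&\rho&=\rho_0\wedge(1-\varepsilon)T,\\
Y_s&=\Theta^{-1}((1+\varepsilon)T-s)-\um(Z_s),&\rho&=\rho_0\wedge\tau,
\end{align*}
are admissible, and $Y_\rho=-\infty$ on $\{\rho<\rho_0\}$. Corollary \ref{c:local} gives the two inequalities.
\end{proof}

For $f(t)=t^p$, $p>1$, problem \eqref{eq:kin} therefore has exactly one solution. It is asymptotic to $\big((p-1)\de(x)/(v\cdot\n)\big)^{-1/(p-1)}$ at the outflow boundary. If $D$ is convex, Theorem \ref{t:rates} gives $u(x,0)\asymp\de(x)^{-2/(3(p-1))}$ near $\partial D$. The logarithmic scale shows all three regimes.

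\begin{cor}\label{c:log}
Consider \eqref{eq:kin} with $f(t)=t\log^q(e+t)$, $q>0$.
\begin{itemize}
\item[(i)] If $q\le4/3$, there is no large solution.
\item[(ii)] If $4/3<q\le2$, there are infinitely many. If moreover $q<2$ and $D$ is convex, then
\[
\log\um(x,v)\asymp\de(x)^{-2/(3q-4)}\qquad\text{as }\de(x)\to0,
\]
uniformly for bounded $v$. Thus every large solution blows up on all of $\partial D\times\R^d$.
\item[(iii)] If $q>2$, there is exactly one large solution, and it is bounded near each point of the inflow boundary.
\end{itemize}
\end{cor}

\begin{proof}
Here $k=1$, $A$ is nilpotent, and $\Pi A\sigma$ is onto. For $q\le1$ we have $\Theta\equiv\infty$. For $q>1$ and large $t$,
\[
\Theta(t)\asymp(\log t)^{1-q},\qquad\sqrt{F(t)}\asymp t(\log t)^{q/2}.
\]
So (KO$_0$) holds exactly when $q>2$, and (KO$_1$) holds exactly when $q>4/3$. In the latter case $\Lambda_1(t)\asymp(\log t)^{2-3q/2}$. If $q<2$, then $\Theta=o(\Lambda_1)$, so the terms $\omega$ in Theorem \ref{t:rates} are negligible for bounded $v$. The statements now follow from Theorems \ref{t:rates}, \ref{t:exist}, \ref{t:unique}, \ref{t:nonunique} and \ref{t:bdry}.
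\end{proof}

Finally, let $f\not\equiv0$ be a critical or subcritical branching mechanism,
\[
f(t)=\alpha t+\beta t^2+\int_0^\infty(e^{-tr}-1+tr)\,\pi(dr),\qquad\alpha,\beta\ge0,\quad\int_0^\infty(r\wedge r^2)\,\pi(dr)<\infty.
\]
It satisfies (F) and (S). Consider the superprocess with spatial motion $Z$, branching mechanism $f$ and initial measure $\mu$. Its exit measure $X_Q$ from $Q$ satisfies $\ex_\mu e^{-mX_Q(\partial Q)}=e^{-\int u\,d\mu}$, where $u\ge0$ solves
\[
u(z)+\ex\int_0^\tau f(u(Z_s))\,ds=m,
\]
see \cite[Chapters 3 and 4]{Dyn}. By the Markov property, $u$ satisfies \eqref{eq:mild} and $u(Z_s)\to m$ as $s\uparrow\tau$. So $u=u_m$ by Lemmas \ref{l:mart} and \ref{l:comp}. Letting $m\to\infty$ and using Theorem \ref{t:exist}, we obtain a kinetic counterpart of Sheu's criterion \cite{Sheu}.

\begin{cor}
Let $\mu\ne0$ be a finite measure with compact support in $Q$. Then $\p_\mu(X_Q=0)=\exp(-\int\um\,d\mu)$. This probability is positive if and only if \eqref{KOk} holds.
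\end{cor}

\end{document}
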